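\documentclass[11pt]{amsart}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{On cyclotomic polynomials of large height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bzd\c{e}ga showed that the height of the cyclotomic polynomial $\Phi_n$, where $n=p_1p_2\ldots p_\omega$, can exceed $(1-\varepsilon)c_\omega\prod_{i=1}^{\omega-2}p_i^{2^{\omega-1-i}-1}$ with an explicit constant $c_\omega$, however fast the primes $p_i$ are required to grow. We give a short proof of this theorem. It follows a single quantity, built from $\Phi_n$ and $(z^n-1)/\Phi_n$, which gets squared whenever a suitable prime is adjoined to $n$. The proof also yields a slightly larger constant for every $\omega\ge4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n=p_1p_2\ldots p_\omega$, where $p_1<p_2<\ldots<p_\omega$ are odd primes. The number $\omega$ is called the order of $n$. The height $A_n$ of the cyclotomic polynomial $\Phi_n$ is the largest absolute value of its coefficients. Bateman, Pomerance and Vaughan \cite{BPV} bounded $A_n$ from above by
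$$M_n=\prod_{i=1}^{\omega-2}p_i^{2^{\omega-1-i}-1}.$$
Bzd\c{e}ga \cite{Bzdega-Height} improved this by a factor depending on $\omega$, and then showed in \cite{Bzdega-Beiter} that such a factor is all that can be gained, even if each prime is much larger than the preceding ones.

To state his result, take any function $h:\mathbb{R}_+\to\mathbb{R}_+$ and call $n$ \emph{$h$-growing} if $p_i>h(p_1\ldots p_{i-1})$ for $1\le i\le\omega$. Empty products are equal to $1$.

\begin{theorem}[Bzd\c{e}ga]\label{T main}
Let $\omega\ge3$ and
$$c_\omega=\frac1\omega\left(\frac2\pi\right)^{3\cdot2^{\omega-3}}\prod_{k=3}^{\omega-1}k^{-2^{\omega-1-k}}.$$
Whatever $\varepsilon>0$ and $h:\mathbb{R}_+\to\mathbb{R}_+$ are given, some $h$-growing $n$ of order $\omega$ satisfies $A_n>(1-\varepsilon)c_\omega M_n$.
\end{theorem}

Later work includes \cite{Bzdega-Products}, which sharpens the upper bounds for $p_1\to\infty$ and studies the orders $2$ and $3$ in detail, and \cite{Borsanyi}, which gives a lower bound of the size of $M_n$ for primes lying in an interval of bounded length. The only proof of Theorem~\ref{T main} known to us is the original one.

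The purpose of this note is to give a simpler proof. Apart from the formula $\Phi_{np}(z)=\Phi_n(z^p)/\Phi_n(z)$ for primes $p\nmid n$, it needs only Dirichlet's theorem that every reduced residue class contains infinitely many primes. It also gives a little more. Write $k^*$ for the largest odd integer not exceeding $k$. Then $c_\omega$ may be replaced by
$$c_\omega^*=\frac1{\omega^*}\left(\frac2\pi\right)^{3\cdot2^{\omega-3}}\prod_{k=3}^{\omega-1}(k^*)^{-2^{\omega-1-k}}.$$
We have $c_3^*=c_3$ and $c_\omega^*>c_\omega$ for $\omega\ge4$. The limit of $(c_\omega^*)^{2^{-\omega}}$ is about $0.72$, while that of $c_\omega^{2^{-\omega}}$ is about $0.71$.

Let us say what is borrowed. Estimating $A_n$ through values on the unit circle goes back to Erd\H{o}s \cite{Erdos}. The plan of adjoining one prime at a time is due to Bzd\c{e}ga, and so are the ways of choosing a point and a residue class in our two lemmas; compare Lemmas 8 and 9 in the arXiv version of \cite{Bzdega-Beiter}. The identity \eqref{E Psi} below can be found in Moree's paper \cite{Moree}. It was applied to upper bounds in \cite{Bzdega-Height}, where a squaring recursion for the constants also appears.

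The proof in \cite{Bzdega-Beiter} writes $|\Phi_n|$ as a product of sines, finds an asymptotic formula for the smallest absolute value of its derivative at a zero, and inserts this formula into an induction involving all the lower orders at once. A separate trigonometric estimate is needed for the order $2$. We work instead with the values of two polynomials at the roots of $z^n\pm1$. No derivative appears, and the order $2$ is covered by the same two lemmas as the other orders. The induction reduces to one inequality $s_k\ge s_{k-1}^2/k^*$, from which the constant can be read off.

\section{Preliminaries}

We write $e(x)=e^{2\pi ix}$. Let $\Psi_n(z)=(z^n-1)/\Phi_n(z)$ be the inverse cyclotomic polynomial. For a prime $p\nmid n$, the formula $\Phi_{np}(z)=\Phi_n(z^p)/\Phi_n(z)$ gives the polynomial identities
\begin{align}
\Psi_{np}(z)&=\Psi_n(z^p)\,\Phi_n(z),\label{E Psi}\\
(z^n-1)\,\Phi_{np}(z)&=\Phi_n(z^p)\,\Psi_n(z).\label{E Phi}
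\end{align}
Put
$$H_n=\max_{z^n=-1}|\Phi_n(z)|,\qquad K_n=\max_{z^n=1}|\Psi_n(z)|.$$
Both numbers are positive. The zeros of $\Psi_n$ are exactly the nonprimitive $n$th roots of unity, so $K_n$ is attained at a primitive one. For $n>1$ the polynomial $\Phi_n$ has at most $n$ coefficients, hence
\begin{equation}\label{E A}
A_n\ge H_n/n.
\end{equation}

In what follows $X\gtrsim Y$ means that $X\ge(1-o(1))Y$ when $n$ is fixed and the prime $p$ tends to infinity.

\section{Adjoining a prime}

The right sides of \eqref{E Psi} and \eqref{E Phi} contain one polynomial evaluated at $z^p$ and the other at $z$. For large $p$ we can make both factors large at once.

\begin{lemma}\label{L K}
For any fixed $w$ with $|w|=1$ we have $K_{np}\gtrsim K_n|\Phi_n(w)|$. In particular, $K_{np}\gtrsim K_nH_n$.
\end{lemma}

\begin{proof}
Let $K_n=|\Psi_n(\zeta)|$ with $\zeta^n=1$. The $p$ solutions of $z^p=\zeta$ are equally spaced on the unit circle, so one of them satisfies $|z-w|\le\pi/p$. As $z^{np}=1$, identity \eqref{E Psi} gives
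$$K_{np}\ge|\Psi_{np}(z)|=K_n|\Phi_n(z)|\longrightarrow K_n|\Phi_n(w)|.\qedhere$$
\end{proof}

In \eqref{E Phi} we want in addition that $z^n-1$ be small. This restricts the residue class of $p$.

\begin{lemma}\label{L H}
Let $k\ge2$ and let $n$ be a product of $k-1$ distinct primes, none smaller than $k$. Then, along some infinite sequence of primes $p$,
$$H_{np}\gtrsim\frac{p}{\pi k^*}\,K_nH_n.$$
\end{lemma}

\begin{proof}
Let $H_n=|\Phi_n(e(x/n))|$ with $x\in\mathbb{Z}+\frac12$, and let $K_n=|\Psi_n(\zeta)|$ with $\zeta=e(t/n)$ and $t$ coprime to $n$. The interval $[x-k^*/2,\,x+k^*/2]$ has integer endpoints and length $k^*\ge k-1$, so it contains $k$ consecutive integers. Each of the $k-1$ prime factors of $n$ divides at most one of them. Hence one of them, say $r$, is coprime to $n$.

By Dirichlet's theorem there are infinitely many primes $p$ with $pt\equiv r\pmod n$. For these put $z=\zeta\, e\left(\frac{x-r}{np}\right)$. Then
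$$z\to\zeta,\qquad z^p=e(x/n),\qquad z^{np}=-1,\qquad |z^n-1|\le\frac{2\pi|x-r|}p\le\frac{\pi k^*}p.$$
Now \eqref{E Phi} gives
$$\frac{\pi k^*}p\,H_{np}\ge|(z^n-1)\Phi_{np}(z)|=H_n|\Psi_n(z)|\longrightarrow H_nK_n.\qedhere$$
\end{proof}

\section{Proof of main result}

Since $c_\omega^*\ge c_\omega$, inequality \eqref{E A} reduces Theorem~\ref{T main} to the next statement.

\begin{theorem}\label{T H}
For $\omega\ge3$ and any $h:\mathbb{R}_+\to\mathbb{R}_+$, the supremum of $H_n/(nM_n)$ over all $h$-growing $n$ of order $\omega$ is at least $c_\omega^*$.
\end{theorem}

\begin{proof}
Call $n=p_1\ldots p_k$ \emph{admissible} if it is $h$-growing and $p_1\ge\omega$. Every sufficiently large prime is admissible, and if $n$ is admissible, then so is $np$ for every sufficiently large prime $p$. Put
$$P_n=\prod_{i=1}^kp_i^{2^{k-i}},\qquad Q_n=\frac{K_nH_n}{\pi P_n},$$
and let $s_k\in(0,\infty]$ be the supremum of $Q_n$ over the admissible $n$ of order $k$. Directly from the definitions, for a prime $p>p_k$,
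$$npM_{np}=pP_n,\qquad P_{np}=pP_n^2.$$

We begin with $s_2$. Let $n$ be an admissible prime. Then $\Psi_n(z)=z-1$, $\Phi_n(1)=n$ and
$$H_n\ge|\Phi_n(e^{\pi i/n})|=\frac1{\sin(\pi/2n)}\ge\frac{2n}\pi.$$
Lemma~\ref{L K} with $w=1$ and Lemma~\ref{L H} with $k=2$ give $K_{np}\gtrsim nK_n$ and $H_{np}\gtrsim2npK_n/\pi^2$ along an infinite sequence of primes $p$. As $P_{np}=n^2p$, it follows that $s_2\ge2K_n^2/\pi^3$. Here $K_n\to2$ as the prime $n$ grows, so
$$s_2\ge(2/\pi)^3.$$

Now let $3\le k\le\omega$ and let $n$ be admissible of order $k-1$. Along the sequence of primes from Lemma~\ref{L H}, the two lemmas give
\begin{equation}\label{E step}
\frac{H_{np}}{npM_{np}}=\frac{H_{np}}{pP_n}\gtrsim\frac{Q_n}{k^*},\qquad
Q_{np}=\frac{K_{np}}{\pi P_n}\cdot\frac{H_{np}}{pP_n}\gtrsim\frac{Q_n^2}{k^*}.
\end{equation}
The second estimate shows that $s_k\ge s_{k-1}^2/k^*$. Applying this for $k=3,\ldots,\omega-1$, we get
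$$s_{\omega-1}\ge\left(\frac2\pi\right)^{3\cdot2^{\omega-3}}\prod_{k=3}^{\omega-1}(k^*)^{-2^{\omega-1-k}}=\omega^*c_\omega^*.$$
By the first estimate in \eqref{E step} with $k=\omega$, the supremum in the theorem is at least $s_{\omega-1}/\omega^*\ge c_\omega^*$.
\end{proof}

\end{document}
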